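\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[lmargin=1.2in, rmargin=1.2in, tmargin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\nec}{\mathcal{N}ec}
\newcommand{\ts}{S_{\otimes}}
\newcommand{\Acat}{A_{\infty}\mathrm{Cat}_{\geq 0}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\yyy}{\mathcal{Y}}
\newcommand{\zzz}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
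\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Connective $A_\infty$-categories]{The closed symmetric monoidal category of connective $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G70, 18M05 (Primary), 18N60, 18G35 (Secondary)}

\begin{document}

\begin{abstract}
Lowen and Mertens introduced quasi-categories in modules as a weak model for connective dg-categories. One motivation was the poor interaction between the tensor product of dg-categories and their homotopy theory. We use this model to show that, over any commutative ring, the ordinary category of connective strictly unital $A_\infty$-categories and $A_\infty$-functors is closed symmetric monoidal. No homotopies are divided out and no flatness is assumed. The tensor product is homotopy equivalent to the usual one, and the internal Hom to the truncated $A_\infty$-category of $A_\infty$-functors. Connectivity is sharp: once morphisms of homological degree $-1$ are allowed, no closed monoidal structure has the (nonzero) ground ring as its unit.
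\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

$A_\infty$-algebras originate in the work of Stasheff \cite{Sta}, and the problem of tensoring them has a long history. Diagonals of the associahedra endow the tensor product of two $A_\infty$-algebras with an $A_\infty$-structure \cite{SU} \cite{MS}. However, Markl and Shnider proved that no such diagonal is coassociative \cite{MS}. Laplante-Anfossi and Mazuir proved that no universal formula for the corresponding tensor product of $A_\infty$-morphisms respects composition \cite{LAM}. The known positive results accordingly relax the notion of a monoidal category. For instance, $A_\infty$-categories form a closed multicategory \cite{BeLM}. They also carry a tensor product which is monoidal up to homotopy, and which becomes closed monoidal after equivalent functors are identified \cite{Orn}.

For dg-categories the difficulty is a different one. The tensor product is closed monoidal, but it is not compatible with Tabuada's model structure \cite{Tab}, and its internal Hom has the wrong homotopy type. The correct internal Hom was constructed on the homotopy category by To\"en \cite{Toe}. As predicted by Kontsevich, it is given by $A_\infty$-functors \cite{COS}. Over a field, Holstein and Lazarev obtained a monoidal model category by passing to pointed curved coalgebras \cite{HL}. There, the tensor product of two bar constructions is in general no longer a bar construction, so a replacement is needed in order to return to categories.

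Quasi-categories suffer from none of these defects. By a theorem of Joyal, they are stable under products and mapping objects of simplicial sets, and thus form a cartesian closed category \cite{Joy}. Building on an idea of Leinster \cite{Lei}, Lowen and Mertens introduced templicial objects and quasi-categories in modules as linear counterparts of simplicial sets and quasi-categories \cite{LM1} \cite{LM2}. With Borges Marques, they showed that quasi-categories in modules survive flat infinitesimal deformation \cite{BLM}. A templicial nerve for $A_\infty$-categories over a field was constructed in \cite{BM}. Both \cite{LM2} and \cite{BLM} name the monoidal shortcomings of dg-categories as a reason to look for a weak model.

In this paper we prove a linear version of Joyal's theorem, and deduce that \emph{over any commutative ring $k$, connective strictly unital $A_\infty$-categories and $A_\infty$-functors form a closed symmetric monoidal category} (Theorem \ref{thmmain}). Here ``connective'' means concentrated in non-negative homological degrees, and the statement concerns the ordinary category. Thus the tensor product $\boxtimes$ is a functor, its associators are isomorphisms satisfying the pentagon identity, and there are natural bijections of sets of $A_\infty$-functors
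$$
\Hom(\aaa\boxtimes\bbb,\ccc)\cong\Hom(\aaa,\uHom(\bbb,\ccc)).
$$
Moreover, \emph{both operations have the expected homotopy type, without any replacement}. The hom-complexes of $\aaa\boxtimes\bbb$ are homotopy equivalent to the tensor products of those of $\aaa$ and $\bbb$, and for dg-categories the equivalence comes from an $A_\infty$-functor $\aaa\boxtimes\bbb\to\aaa\otimes\bbb$ (Theorem \ref{thmkunneth}). The internal Hom is equivalent to the connective truncation of the usual $A_\infty$-category of $A_\infty$-functors (Theorem \ref{thmfun}). The obstructions of \cite{MS} and \cite{LAM} do not apply, because the hom-complexes of $\aaa\boxtimes\bbb$ are larger than the usual tensor products (Example \ref{exlow}).

The tensor product in question is the levelwise tensor product of templicial objects. The work lies in showing that nerves of $A_\infty$-categories are stable under this product and under its right adjoint. As in \cite{BLM}, we use wings rather than horns. We recognise nerves by two conditions, the main one being that their wing maps are split epimorphisms. For the internal Hom, we place the obstruction to such a splitting in a complex of Hochschild type, which turns out to be contractible.

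Further, we show that the restriction on degrees is forced: \emph{over a nonzero ring $k$, $A_\infty$-categories admit no closed monoidal structure with unit $k$ as soon as degree $-1$ is allowed} (Theorem \ref{thmnogo}). So the range of degrees seen by quasi-categories in modules is exactly the range in which such a structure exists. Unbounded dg-categories can nevertheless be treated, by applying the main theorem to templicial chain complexes. They become the objects of an enriched category, with strictly associative composition, whose hom-objects recover To\"en's over a field (Corollary \ref{corunbounded}). This may be compared with Tamarkin's answer to the question of what dg-categories form, in which composition is governed by a contractible $2$-operad \cite{Tam}. We leave open whether unbounded $A_\infty$-categories admit a non-closed monoidal structure of the expected homotopy type.

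\section{Templicial objects and $A_\infty$-categories}\label{secprelim}

This section fixes the setting (\S\ref{parmon}) and describes the levelwise tensor product of templicial objects (\S\ref{partemp}). In \S\ref{parwings} we consider a split version of the wing lifting property. In \S\ref{parainf} and \S\ref{partw} we turn to $A_\infty$-categories, whose nerves we define by means of twisting cochains.

\subsection{Monoidal setup}\label{parmon}
Let $k$ be a commutative ring, and let $(\vvv,\otimes,I)$ be a closed symmetric monoidal Grothendieck abelian category. The main example is $\vvv=\Mod(k)$, and in \S\ref{parunbounded} we use $\vvv=\Ch(k)$. Formulas with elements are shorthand for identities between morphisms. Complexes are graded homologically, $\Sigma$ denotes the suspension, $Z_d$ denotes the cycles of degree $d$, and the Koszul sign rule is in force. A complex $E$ in $\vvv$ is contractible if and only if $\vvv(M,E)$ is acyclic for all $M\in\vvv$, as one sees by taking $M=Z_dE$.

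A \emph{quiver} on a set $S$ is a family $P=(P(a,b))_{a,b\in S}$ in $\vvv$. Quivers on $S$ form a monoidal category with unit $I_S$ and
$$(P\otimes_SP')(a,b)=\bigoplus_{c\in S}P(a,c)\otimes P'(c,b).$$
For quivers $P$ on $S$ and $Q$ on $S'$, let $P\boxtimes Q$ be the quiver on $S\times S'$ with
$$(P\boxtimes Q)((a,a'),(b,b'))=P(a,b)\otimes Q(a',b').$$
The symmetry of $\vvv$ gives $(P\otimes_SP')\boxtimes(Q\otimes_{S'}Q')\cong(P\boxtimes Q)\otimes_{S\times S'}(P'\boxtimes Q')$.

For a graded quiver $P$, let $\TT P=\bigoplus_{r\geq1}P^{\otimes_Sr}$ be the tensor coalgebra. If $P$ lives in degrees $\geq1$ and $T=\{t_1<\dots<t_l\}\subseteq\{1,\dots,n-1\}$, we put
$$P_T=P_{t_1}\otimes_SP_{t_2-t_1}\otimes_S\dots\otimes_SP_{n-t_l},$$
so that $(\TT P)_n=\bigoplus_TP_T$. The elements of $T\cup\{0,n\}$ are called \emph{joints}. If $C$ is a conilpotent graded coalgebra, for instance one living in degrees $\geq 1$, then every map $\tau:C\to P$ of degree $0$ lifts uniquely to a coalgebra morphism $\hat\tau:C\to\TT P$.

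\subsection{Templicial objects}\label{partemp}
Let $\fint$ be the category of ordinals $[n]$, $n\geq0$, and monotone maps preserving both endpoints. It is monoidal for $[p]+[q]=[p+q]$. Following \cite{LM1}, a \emph{templicial object} $X$ with vertex set $S$ is a strongly unital colax monoidal functor from $\fint^{op}$ to quivers on $S$. Thus we have quivers $X_n$ with $X_0=I_S$, operators $\gamma^*:X_n\to X_m$ for $\gamma:[m]\to[n]$ in $\fint$, and coassociative, counital comultiplications $\mu_{p,q}:X_{p+q}\to X_p\otimes_SX_q$. For $\gamma=\gamma_1+\gamma_2$ with $\gamma_1$ defined on $[p]$, they satisfy
\begin{equation}\label{eqnat}
\mu_{p,q}\gamma^*=(\gamma_1^*\otimes\gamma_2^*)\mu_{\gamma(p),n-\gamma(p)}.
\end{equation}
On $X_n$ we have the inner faces $d_j=\delta_j^*$ for $0<j<n$ and the degeneracies $s_i=\sigma_i^*$ for $0\leq i\leq n$. We call $s_i$ \emph{inner} if $0<i<n$. We write $e=s_0:I_S\to X_1$, and $\mu_T:X_n\to X_T$ for the iterated comultiplications. The category of templicial objects with varying vertex sets is $\ts\vvv$. A simplicial set $L$ has a levelwise linearisation $\tilde F(L)\in\ts\vvv$.

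Putting $(X\boxtimes Y)_n=X_n\boxtimes Y_n$ makes $\ts\vvv$ symmetric monoidal, with unit $\one=\tilde F(\Delta^0)$.

\begin{Lem}\label{lempres}
The category $\ts\vvv$ is locally presentable, with colimits computed levelwise in quivers. Every functor $-\boxtimes X$ has a right adjoint $\uHom(X,-)$.
\end{Lem}
\begin{proof}
Sequences $(X_n)_{n\geq1}$ of quivers on a common, varying vertex set form a locally presentable category. From it, $\ts\vvv$ is obtained by inserters and equifiers of accessible functors, so it is accessible \cite[Ch.~2]{AR}. Each structure map has source $X_n$ or $I_S$, and these depend cocontinuously on the sequence. Hence the forgetful functor creates colimits. Finally, $\boxtimes$ preserves colimits of quivers in each variable, so the adjoint functor theorem applies.
\end{proof}

By \eqref{eqnat}, the graded quiver $C(X)=\bigoplus_{n\geq1}X_n$ is a dg-coalgebra without counit, for the comultiplication $\sum_{p,q\geq1}\mu_{p,q}$ and the differential
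$$\partial=\sum_{0<j<n}(-1)^{j-1}d_j.$$
Its counital version is $C^+(X)=X_0\oplus C(X)$.

\subsection{Wings}\label{parwings}
For $n\geq1$, the \emph{wings} of $X$ are $W_nX=\lim_{T\neq\emptyset}X_T$, where $T$ runs through the nonempty subsets of $\{1,\dots,n-1\}$ and the transition maps are comultiplications. In particular $W_1X=0$. We put
$$K_n=K_n(X)=\ker(X_n\to W_nX)=\bigcap_{0<p<n}\ker\mu_{p,n-p}.$$
A templicial $k$-module is a \emph{quasi-category in modules} if and only if $X_n\to W_nX$ is surjective for all $n\geq2$ \cite[\S2.5]{BLM}.

\begin{Def}
A templicial object $X$ is \emph{split} if $X_n\to W_nX$ is a split epimorphism for all $n\geq2$.
\end{Def}

\begin{Lem}\label{lemcofree}
A templicial object $X$ is split if and only if $C(X)$ is a tensor coalgebra as a graded coalgebra. In that case, any family of retractions $\rho:X_n\to K_n$ induces an isomorphism $\hat\rho:C(X)\to\TT K$.
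\end{Lem}
\begin{proof}
If $C(X)=\TT P$, then $X_T=\bigoplus_{U\supseteq T}P_U$ and the transition maps are projections. So $X_n\to W_nX$ is the projection onto $\bigoplus_{U\neq\emptyset}P_U$. Conversely, let $X$ be split, so that retractions exist. If $\hat\rho$ is invertible in degrees $<n$, then it is invertible on $W_n$. It is the identity on $K_n$, so it is invertible in degree $n$ by the five lemma.
\end{proof}

By \eqref{eqnat}, the $K_n$ are stable under inner faces and inner degeneracies. They thus form an augmented simplicial object, with $K_n$ in simplicial degree $n-2$. Let $D_n\subseteq K_n$ be the sum of the images of the inner degeneracies, and let
$$V_n=V_n(X)=K_n\cap\bigcap_{1<j<n}\ker d_j$$
be the Moore complex, with differential $d_1$. Let $J_n$ be the set of injective maps $\alpha:[m]\to[n]$ in $\fint$ with $\alpha(1)=1$.

\begin{Lem}\label{lemDK}
We have $K=V\oplus D$ as complexes, with $D$ contractible. If $\pi:K\to V$ is the projection, then $(\pi\alpha^*)_\alpha:K_n\to\bigoplus_{\alpha\in J_n}V_m$ is an isomorphism.
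\end{Lem}
\begin{proof}
This is the Dold--Kan correspondence \cite[\S\S8.3--8.4]{Wei}. For $n\geq2$, it identifies $K_n$ with the chain maps from the normalised chains on $\Delta^{n-2}$ to the Moore complex. Such a map is freely determined by its values on the faces containing the first vertex, and these faces are indexed by $J_n$.
\end{proof}

\subsection{$A_\infty$-categories}\label{parainf}
All $A_\infty$-categories are small, and all $A_\infty$-categories and $A_\infty$-functors are strictly unital. Thus an \emph{$A_\infty$-category} is a $\Z$-graded quiver $\aaa$ on a set $S$, with a map $b=(b_r):\TT\Sigma\aaa\to\Sigma\aaa$ of degree $-1$ whose coderivation $\hat b$ squares to zero, and with identities $e:I_S\to(\Sigma\aaa)_1$. We require
$$b_2(e\otimes v)=v,\qquad b_2(v\otimes e)=(-1)^{|v|-1}v,$$
and that $b_r$ vanishes on words containing $e$ for $r\neq2$. An \emph{$A_\infty$-functor} consists of a map on objects and a map $F:\TT\Sigma\aaa\to\Sigma\bbb$ of degree $0$ with $b\hat F=F\hat b$, which preserves $e$ and vanishes on longer words containing $e$. A dg-category is an $A_\infty$-category with $b_1(\Sigma x)=-\Sigma dx$ and $b_2(\Sigma x\otimes\Sigma y)=(-1)^{|x|}\Sigma(xy)$.

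We call $\aaa$ \emph{connective} if $\aaa_n=0$ for $n<0$, and we write $\Acat(\vvv)$ for the category of connective $A_\infty$-categories and $A_\infty$-functors. Every $A_\infty$-category $\aaa$ has a connective subcategory $\aaa_{\geq0}$, given by $Z_0\aaa$ in degree $0$ and by $\aaa_n$ in degrees $n>0$. We call an $A_\infty$-functor a \emph{strong equivalence} if it is bijective on objects and its linear part is a chain homotopy equivalence on each hom-complex.

\subsection{Twisting cochains}\label{partw}
Let $X$ be a templicial object and $P$ a graded quiver with a map $e$ from the unit quiver to $P_1$. A map $\tau:C(X)\to P$ of degree $0$, lying over a map of vertex sets, is \emph{normalised} if $\tau_1s_0=e$ and $\tau_ns_i=0$ for all $n\geq2$ and all $i$. In that case the simplicial identities give, on $X_n$ with $n\geq1$,
\begin{equation}\label{eqds}
\tau\partial s_0=\tau,\qquad\tau\partial s_i=0\quad(0<i<n),\qquad\tau\partial s_n=(-1)^{n-1}\tau.
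\end{equation}
Suppose that $P$ lives in degrees $\geq1$. Let $\epsilon_i:(\TT P)_n\to(\TT P)_{n+1}$ insert $e$ at $i$ on the summands $P_T$ for which $i$ is a joint, and vanish on the other summands. Then \eqref{eqnat} gives
\begin{equation}\label{eqts}
\hat\tau s_i=\epsilon_i\hat\tau.
\end{equation}
For $P=\Sigma\aaa$, the unit axioms say precisely that on $(\TT P)_n$ we have
\begin{equation}\label{equnit}
b\epsilon_0=\mathrm{pr},\qquad b\epsilon_i=0\quad(0<i<n),\qquad b\epsilon_n=(-1)^{n-1}\mathrm{pr},
\end{equation}
where $\mathrm{pr}$ is the projection onto $P_n$.

\begin{Def}
A \emph{twisting cochain} $\tau:X\to\aaa$ is a normalised map $\tau:C(X)\to\Sigma\aaa$ whose \emph{curvature} $\kappa(\tau)=b\hat\tau-\tau\partial$ vanishes. The set of these is $\Tw(X,\aaa)$. The \emph{nerve} $N\aaa$ is the templicial object representing $\Tw(-,\aaa)$.
\end{Def}

The nerve exists by Lemma \ref{lempres}, since $\Tw(-,\aaa)$ takes colimits to limits. It is functorial, as an $A_\infty$-functor $F$ acts by $\tau\mapsto F\hat\tau$. Note that every twisting cochain lands in $\aaa_{\geq0}$. The idea of a templicial $A_\infty$-nerve is due to \cite{BM}, where one is given by explicit formulas over a field. We only use the definition above.

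We also recall the $A_\infty$-category $\Fun_\infty(X,\aaa)$ obtained by convolution, see \cite[Ch.~8]{LH}. Its objects are the twisting cochains. For two of them, $\Sigma\Fun_\infty(X,\aaa)(f,g)_d$ is the object of $\vvv$ of all families
$$\psi_q:X_q(x,x')\to(\Sigma\aaa)_{q+d}(fx,gx')\qquad(q\geq0)$$
which vanish on all degeneracies. The operations are
$$B_r(\psi^1,\dots,\psi^r)=b\,(\hat f_0\otimes\psi^1\otimes\hat f_1\otimes\dots\otimes\psi^r\otimes\hat f_r)\,\mu,$$
with the additional term $-(-1)^{|\psi^1|}\psi^1\partial$ if $r=1$. Here $\mu$ is the iterated comultiplication of $C^+(X)$, and each $\hat f_i$ sends $X_0$ to the empty word. The identities are given by $e$ on $X_0$.

\section{Recognition of nerves}\label{secrec}

The purpose of this section is a criterion for a split templicial object to be a nerve. Over a general ring, identities need not split off, and \S\ref{parunital} provides a substitute for such a splitting. In \S\ref{parpres} we put an $A_\infty$-structure on the Moore complex, and in \S\ref{paruniv} we show that its nerve is the original object.

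\subsection{Unital quivers}\label{parunital}

\begin{Def}
Let $X$ be a templicial object with vertex set $S$. A quiver $P$ on $S$ is \emph{unital over $X$} if $e\otimes1:P\to X_1\otimes_SP$ and $1\otimes e:P\to P\otimes_SX_1$ are split monomorphisms.
\end{Def}

Unital quivers are stable under direct sums, direct summands and $\otimes_S$. The next lemma is a variant of Moore's argument for filling horns in simplicial groups.

\begin{Lem}\label{lemext}
Let $P$ be unital over $X$ and $m\geq1$. Let $\psi_0,\dots,\psi_{m-1}:X_{m-1}\to P$ satisfy $\psi_is_l=\psi_ls_{i-1}$ for $l<i$. Then there is a map $\phi:X_m\to P$ with $\phi s_i=\psi_i$ for all $i$, which vanishes on $V_m(X)$ if $m\geq2$.
\end{Lem}
\begin{proof}
Choose retractions $\lambda$ of $e\otimes1$ and $\lambda'$ of $1\otimes e$. Then $\phi^0=\lambda(1\otimes\psi_0)\mu_{1,m-1}$ satisfies $\phi^0s_0=\psi_0$. Suppose that $\phi^{i-1}s_l=\psi_l$ for all $l<i$. Then $\chi=\psi_i-\phi^{i-1}s_i$ satisfies $\chi s_l=0$ for $l<i$. Put
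$$
\phi^i=\begin{cases}\phi^{i-1}+\chi d_{i+1}&\text{if }i<m-1,\\ \phi^{i-1}+\lambda'(\chi\otimes1)\mu_{m-1,1}&\text{if }i=m-1.\end{cases}
$$
The added term gives $\chi$ when composed with $s_i$. It gives $0$ when composed with $s_l$ for $l<i$, since $d_{i+1}s_l=s_ld_i$ and $\mu_{m-1,1}s_l=(s_l\otimes1)\mu_{m-2,1}$. So $\phi=\phi^{m-1}$ has the required degeneracies. For $m\geq2$, each of its terms vanishes on $V_m$.
\end{proof}

\subsection{Presentations}\label{parpres}

\begin{Def}
A \emph{presentation} of a split templicial object $Y$ is a twisting cochain $\tau:Y\to\aaa$ which is bijective on vertices and restricts to an isomorphism $V(Y)\cong\Sigma\aaa$.
\end{Def}

\begin{Lem}\label{lemfactor}
Let $Y$ be split and let $\tau:C(Y)\to V=V(Y)$ be a normalised retraction. Then $\hat\tau:C(Y)\to\TT V$ is an epimorphism, and every map $\phi$ out of $Y_n$ which vanishes on the inner degeneracies factors through $\hat\tau$.
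\end{Lem}
\begin{proof}
The restriction of $\tau$ to $K$ is $\pi$. If $\rho'$ is any retraction of $C(Y)$ onto $K$, then $\rho=\tau+(1-\pi)\rho'$ is a retraction with $\pi\rho=\tau$. We identify $C(Y)$ with $\TT K$ by $\hat\rho$. Then $\hat\tau=\TT\pi$ is a split epimorphism, and its kernel is the sum of the words with a letter in $D$. We show that $\phi$ vanishes on $K_U\cap\ker\hat\tau$, by induction on $|U|$.

This intersection is spanned by the words $w'$ obtained from a word $w\in K_{U'}\subseteq Y_{n-1}$ by applying an inner degeneracy to one letter. Let $i\in[n-1]$ be the vertex which is repeated. It is not a joint of $U'$, and $U=\sigma_i^{-1}(U')$. The component of $s_iw$ in $K_T$ is $(\rho\otimes\dots\otimes\rho)\mu_Ts_iw$. By \eqref{eqnat}, it vanishes unless $T\subseteq U$, and it equals $w'$ for $T=U$. So
$$s_iw=w'+\sum_{T\subsetneq U}w_T\qquad\text{with }w_T\in K_T.$$
By \eqref{eqts} we have $\hat\tau s_iw=\epsilon_i\hat\tau w=0$, whence each $w_T$ lies in $\ker\hat\tau$. Now $\phi(s_iw)=0$ and the induction hypothesis give $\phi(w')=0$.
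\end{proof}

\begin{Prop}\label{proppres}
Let $Y$ be split, with $V_n(Y)$ unital over $Y$ for all $n\geq2$. Then $Y$ has a presentation.
\end{Prop}
\begin{proof}
Let $\tau_1=\id$. For $n\geq2$, choose a retraction $\tau':Y_n\to V_n$. Lemma \ref{lemext} for $\psi_i=\tau's_i$ gives a map $\phi$, and we put $\tau_n=\tau'-\phi$. Then $\tau$ is a normalised retraction.

By \eqref{eqds} and Lemma \ref{lemfactor}, there is a unique $b:\TT V\to V$ with $b\hat\tau=\tau\partial$. The maps $\hat b\hat\tau$ and $\hat\tau\partial$ are coderivations along $\hat\tau$ with the same projection to $V$, so they agree. As $\hat\tau$ is an epimorphism, $\hat b^2=0$. Likewise $b\epsilon_i\hat\tau=b\hat\tau s_i=\tau\partial s_i$, so \eqref{equnit} follows from \eqref{eqds}. Hence $\aaa=\Sigma^{-1}V$ is an $A_\infty$-category and $\tau$ is a presentation.
\end{proof}

\subsection{The universal properties of a presentation}\label{paruniv}

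\begin{Prop}\label{propuniv}
Let $\tau:Y\to\aaa$ be a presentation.
\begin{enumerate}
\item The morphism $Y\to N\aaa$ classifying $\tau$ is an isomorphism.
\item For every $A_\infty$-category $\bbb$, the map $F\mapsto F\hat\tau$ is a bijection from $A_\infty$-functors $\aaa\to\bbb$ to $\Tw(Y,\bbb)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $\theta:Z\to\aaa$ be a twisting cochain. We must find a unique templicial morphism $F:Z\to Y$ with $\tau F=\theta$. Its vertex map is that of $\theta$. By Lemma \ref{lemDK}, the maps $(\tau\alpha^*)_{\alpha\in J_n}$ define retractions $Y_n\to K_n$. So by Lemma \ref{lemcofree}, there is a unique morphism of graded coalgebras $F:C(Z)\to C(Y)$ such that
\begin{equation}\label{eqcoord}
\tau\gamma^*F=\theta\gamma^*
\end{equation}
for all $\gamma\in J_n$ and $n\geq1$. This proves uniqueness.

We claim that \eqref{eqcoord} holds for all $\gamma:[m]\to[n]$ in $\fint$ with $m\geq1$, and argue by induction on $n$. If $\gamma$ is not injective, both sides are $0$ for $m\geq2$ and $e$ for $m=1$. If $\gamma$ is injective and not in $J_n$, then $\gamma=\beta\delta_1$ with $\beta\in J_n$. We have
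$$\tau\partial\beta^*F=b\hat\tau\beta^*F\qquad\text{and}\qquad\theta\partial\beta^*=b\hat\theta\beta^*.$$
The right hand sides agree. Indeed, the components of word length one agree because $\beta\in J_n$. The others agree by \eqref{eqnat} and induction, because they involve restrictions of $\beta$ with smaller target. On the left, the terms $\beta\delta_j$ with $j\geq2$ belong to $J_n$. Hence the terms with $j=1$ agree too, which proves the claim.

Finally, we show $\gamma^*F=F\gamma^*$ by induction on $m$, the case $m=0$ being trivial. Both sides agree after applying $\mu_{p,q}$ with $p,q\geq1$, by \eqref{eqnat} and induction. They agree after applying $\tau\alpha^*$ with $\alpha\in J_m$, by the claim. These maps out of $Y_m$ are jointly monic.

(2) By Lemma \ref{lemfactor}, every $\theta\in\Tw(Y,\bbb)$ is uniquely of the form $F\hat\tau$. For any $F$ we have $F\hat\tau s_i=F\epsilon_i\hat\tau$ and $\kappa(F\hat\tau)=(b\hat F-F\hat b)\hat\tau$. So $F\hat\tau$ is a twisting cochain if and only if $F$ is an $A_\infty$-functor.
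\end{proof}

\section{Stability properties of nerves}\label{secstab}

We now apply the criterion of \S\ref{secrec} to internal Homs and tensor products. In \S\ref{parattach}, lifting wings is rephrased as an extension problem for templicial morphisms. For an internal Hom, this problem is controlled by the complexes studied in \S\ref{parcochains}, and it is solved in \S\ref{parhom}. Tensor products are treated in \S\ref{partensor}, where the main theorem is proved.

\subsection{Attaching a simplex along its wings}\label{parattach}
Let $Z$ be a templicial object with vertices $a$ and $b$. Let $n\geq1$, $M\in\vvv$ and $u:M\to W_nZ(a,b)$, with components $u_j:M\to(Z_j\otimes_SZ_{n-j})(a,b)$ for $0<j<n$. Put
$$Z^u_m=Z_m\oplus\bigoplus_{\alpha\in\fint([m],[n])}M\alpha,$$
where $M\alpha$ is a copy of $M$ placed at $(a,b)$. Let $\gamma^*$ map $M\alpha$ identically to $M(\alpha\gamma)$. For $\alpha=\alpha_1+\alpha_2$ with $\alpha_1$ defined on $[p]$, and $v\in M$, put
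$$
\mu_{p,q}(v\alpha)=\begin{cases}e_a^p\otimes v\alpha_2&\text{if }\alpha(p)=0,\\ (\alpha_1^*\otimes\alpha_2^*)u_{\alpha(p)}(v)&\text{if }0<\alpha(p)<n,\\ v\alpha_1\otimes e_b^q&\text{if }\alpha(p)=n.\end{cases}
$$
Here $e_a^p$ is the degenerate $p$-simplex on the vertex $a$.

\begin{Lem}\label{lemattach}
This defines a templicial object $Z^u$ containing $Z$. The extensions of a morphism $F:Z\to Y$ to $Z^u$ correspond bijectively to the lifts of $W_n(F)u$ along $Y_n(Fa,Fb)\to W_nY(Fa,Fb)$.
\end{Lem}
\begin{proof}
Counitality and \eqref{eqnat} are built into the formulas. For coassociativity, cut $v\alpha$ at two vertices $p<p'$. If $0<\alpha(p)<\alpha(p')<n$, the two orders of cutting agree because $u$ lands in the limit $W_nZ$. In the other cases one of the three pieces is degenerate on a vertex, and they agree by counitality in $Z$. An extension must send $v\alpha$ to $\alpha^*y(v)$, where $y$ is its restriction to $M\id$. By \eqref{eqnat}, this rule is a morphism exactly when $\mu_{j,n-j}y=(F\otimes F)u_j$ for $0<j<n$.
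\end{proof}

\subsection{Cochain complexes}\label{parcochains}
Fix a templicial object $X$, a connective $A_\infty$-category $\aaa$ and $f,g\in\Tw(X,\aaa)$. For $n\geq1$, let $W^n\subseteq\Delta^n$ be the union of the two outer faces. We consider pointed simplicial sets $L=\Delta^n/L'$ with $W^n\subseteq L'\subseteq\partial\Delta^n$, and in particular
$$\DD^n=\Delta^n/W^n,\qquad\Sp^n=\Delta^n/\partial\Delta^n,\qquad\HH^n=\Delta^n/\Lambda^n_1\quad(n\geq2).$$
We also put $\HH^1=\Sp^1$, and $\Sp^0$ is $\Delta^0$ with a base point added. The $m$-simplices of $L$ other than the base point are the $\alpha\in\fint([m],[n])$ not lying in $L'$. We write $\bar C$ for reduced normalised chains over $\Z$, with differential $\partial=\sum_j(-1)^{j-1}d_j$.

Consider the complex $C(L,X)=\bigoplus_\alpha\alpha\otimes X_m$, where $\alpha$ runs through these simplices, with differential $\sum_{0<j<m}(-1)^{j-1}d_j\otimes d_j$. By \eqref{eqnat}, it is a dg-bicomodule over $C^+(X)$. The left coaction cuts at the vertices $p$ with $\alpha(p)=0$, and the right coaction cuts at those with $\alpha(p)=n$.

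Let $E(L)_d\in\vvv$ be the object of all families
$$\phi_\alpha:X_m(x,x')\to(\Sigma\aaa)_{m+d}(fx,gx')$$
such that $\phi_\alpha s_i=0$ whenever $\alpha(i)=\alpha(i+1)$. We set $\phi_\alpha=0$ for $\alpha$ in $L'$. The twisted differential on maps out of a dg-bicomodule, which squares to zero, reads
\begin{multline}\label{eqdelta}
(\delta\phi)_\alpha=\sum_{\substack{\alpha(p)=0\\ \alpha(p')=n}}b\,(\hat f\otimes\phi_{\alpha|\{p,\dots,p'\}}\otimes\hat g)\,\mu_{p,p'-p,m-p'}\\
-(-1)^d\sum_{0<j<m}(-1)^{j-1}\phi_{\alpha\delta_j}d_j.
\end{multline}
It preserves $E(L)$. Indeed, let $\alpha(i)=\alpha(i+1)$ and compose \eqref{eqdelta} with $s_i$. If $s_i$ is inner, the first sum vanishes, and so does the second after cancelling $j=i$ against $j=i+1$. If $s_i$ is outer, each sum has one surviving term, and these cancel by the formula for $b_2(e\otimes-)$ or $b_2(-\otimes e)$.

For $q\geq0$, let $Q^q$ be the complex in $\vvv$ whose degree $l$ part consists of the families $X_q(x,x')\to(\Sigma\aaa)_l(fx,gx')$ vanishing on all degeneracies, with differential $b_1$. Let $F^qE(L)$ consist of those $\phi$ with $\phi_\alpha\sigma^*=0$ for all $\alpha$ and all surjections $\sigma:[m]\to[r]$ with $r<q$. In each degree, $E(L)$ is a product over $\alpha$, and this decreasing filtration is finite on every factor. So it is complete, and it remains so after applying $\vvv(M,-)$.

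\begin{Lem}\label{lemgr}
Each $F^qE(L)$ is a subcomplex, and $\phi\mapsto((\alpha,\sigma)\mapsto\phi_\alpha\sigma^*)$ defines a degreewise split exact sequence of complexes
$$0\lra F^{q+1}E(L)\lra F^qE(L)\lra\Hom(\bar C(L\wedge\Sp^q),Q^q)\lra0.$$
\end{Lem}
\begin{proof}
The simplices of $L\wedge\Sp^q$ other than the base point are the pairs $(\alpha,\sigma)$ with $\sigma:[m]\to[q]$ surjective. For $\phi\in F^q$, the map $\phi_\alpha\sigma^*$ vanishes on degeneracies, and it is zero if $(\alpha,\sigma)$ is degenerate. So the second map is well defined, with kernel $F^{q+1}$.

Let $\phi\in F^q$, and compose \eqref{eqdelta} with $\sigma^*$, where $\sigma:[m]\to[r]$ is surjective, $r\leq q$ and $(\alpha,\sigma)$ is nondegenerate. If $p>0$ and $\alpha(p)=0$, then $\sigma(p)>0$, so the restriction of $\sigma$ to $\{p,\dots,p'\}$ has target of dimension $<q$ and the term vanishes. The same holds if $p'<m$. Only $b_1\phi_\alpha\sigma^*$ remains of the first sum. In the second sum, $\phi_{\alpha\delta_j}(\sigma\delta_j)^*$ vanishes unless $\sigma\delta_j$ is a surjection onto $[q]$. Thus $\delta\phi\in F^q$. Moreover, the outer faces of a nondegenerate simplex of $L\wedge\Sp^q$ are the base point. Hence the second map is a chain map.

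It remains to prove surjectivity in degree $d$ after applying $\vvv(M,-)$. Fix $\alpha:[m]\to[n]$, and let $P(x,x')$ be the internal Hom in $\vvv$ from $M$ to $(\Sigma\aaa)_{m+d}(fx,gx')$. The quiver $P$ is unital over $X$, by means of $b_2(f_1\otimes-)$ and $\pm b_2(-\otimes g_1)$. By induction on $r$, we construct maps $\chi_\sigma:X_r\to P$ for all surjections $\sigma:[m]\to[r]$, such that $\chi_\sigma s_i=\chi_{\sigma_i\sigma}$, and $\chi_\sigma=0$ if $(\alpha,\sigma)$ is degenerate.

For $r<q$ take $0$, and for $r=q$ take the prescribed values. Let $r>q$. If $(\alpha,\sigma)$ is degenerate, then so are all $(\alpha,\sigma_i\sigma)$, and we take $0$. Otherwise we apply Lemma \ref{lemext} to $\psi_i=\chi_{\sigma_i\sigma}$. Then $\phi_\alpha=\chi_{\id}$ satisfies $\phi_\alpha\sigma^*=\chi_\sigma$ for all $\sigma$, and these $\phi_\alpha$ form the required preimage.
\end{proof}

\begin{Prop}\label{propcontr}
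For $n\geq2$, the complex $E(\DD^n)$ is contractible.
\end{Prop}
\begin{proof}
The two simplices making up $W^n$ meet in a nonempty face, so $W^n$ and $\DD^n$ are weakly contractible. Hence $\bar C(\DD^n\wedge\Sp^q)$ is a bounded acyclic complex of free abelian groups, and thus contractible. By Lemma \ref{lemgr}, each $\vvv(M,E(\DD^n))$ has a complete filtration with acyclic subquotients, so it is acyclic.
\end{proof}

\subsection{Nerves under internal Homs}\label{parhom}
Put $Y=\uHom(X,N\aaa)$. It represents $Z\mapsto\Tw(Z\boxtimes X,\aaa)$. In particular, its vertices are the twisting cochains $X\to\aaa$. Let $\theta:Y\boxtimes X\to\aaa$ be the universal twisting cochain.

\begin{Prop}\label{prophom}
The templicial object $Y$ is split, and $V_n(Y)$ is unital over $Y$ for $n\geq2$. For $n\geq1$, the assignment $y\mapsto(\theta(\alpha^*y\otimes-))_\alpha$ gives isomorphisms
$$K_n(Y)(f,g)\cong Z_0E(\DD^n)\qquad\text{and}\qquad V_n(Y)(f,g)\cong Z_0E(\HH^n).$$
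\end{Prop}
\begin{proof}
Let $u:M\to W_nY(f,g)$. By Lemma \ref{lemattach}, the lifts of $u$ to $Y_n(f,g)$ correspond to the twisting cochains on $Y^u\boxtimes X$ extending $\theta$. The normalised extensions $\theta_\phi$ of $\theta$ are given by their restrictions $\phi_\alpha$ to the new summands $M\alpha\otimes X_m$, that is, by the morphisms $\phi:M\to E(\DD^n)_0$.

The curvature $\kappa(\theta_\phi)$ vanishes on $Y\boxtimes X$. It vanishes on degeneracies by \eqref{eqds}, \eqref{eqts} and \eqref{equnit}. So we may view it as a morphism $M\to E(\DD^n)_{-1}$. An iterated comultiplication of $M\alpha\otimes X_m$ has at most one new tensor factor. If there is one, then $\theta$ acts as $f$ on the factors to its left and as $g$ on those to its right. Comparing with \eqref{eqdelta}, we find
$$\kappa(\theta_\phi)=c+\delta\phi,\qquad\text{where }c=\kappa(\theta_0).$$
The map $\hat b\hat\theta_0-\hat\theta_0\partial$ is the coderivation along $\hat\theta_0$ with projection $c$. From $b\hat b=0$ and $\partial^2=0$ we get $b(\hat b\hat\theta_0-\hat\theta_0\partial)+c\partial=0$, which says that $\delta c=0$.

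For $n\geq2$, Proposition \ref{propcontr} provides $\phi$ with $\delta\phi=-c$. So every $u$ lifts, and taking $u=\id$ shows that $Y$ is split. For $u=0$ and any $n\geq1$ we have $c=0$, which gives the first isomorphism. Under it, $d_jy=0$ means that $\phi_\alpha=0$ whenever $\alpha$ misses $j$. This gives the second isomorphism.

Finally, for $n\geq2$ the quiver $V_n(Y)$ is a direct summand of $K_n(Y)$, hence by contractibility of the quiver $(f,g)\mapsto E(\DD^n)_0$. It suffices to see that the latter is unital. Let $y\in Y_1(f',f)$ act on the left by
$$(y\cdot\phi)_\alpha(z)=b_2\big(\theta(y\otimes e_x)\otimes\phi_\alpha(z)\big)\qquad\text{for }z\in X_m(x,x').$$
This preserves the condition on degeneracies, and $e_f$ acts as the identity since $\theta(e_f\otimes e_x)=e$. On the right we use $(-1)^{m-1}b_2(\phi_\alpha(z)\otimes\theta(y\otimes e_{x'}))$.
\end{proof}

\begin{Prop}\label{propnerve}
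For connective $\aaa$, the universal twisting cochain $N\aaa\to\aaa$ is a presentation. The functor $N:\Acat(\vvv)\to\ts\vvv$ is fully faithful. Its essential image consists of the split objects $Y$ such that $V_n(Y)$ is unital over $Y$ for all $n\geq2$.
\end{Prop}
\begin{proof}
Take $X=\one$ in Proposition \ref{prophom}, so that $Y=N\aaa$ is split. In this case $F^1E(L)=0$, so $E(L)=\Hom(\bar C(L),\Sigma\aaa(f,g))$ by Lemma \ref{lemgr}. A chain map $\bar C(\HH^n)\to\Sigma\aaa(f,g)$ is freely determined by its value on the top simplex; for $n=1$ this uses connectivity. So $\theta$ restricts to an isomorphism $V(N\aaa)\cong\Sigma\aaa$. The other statements follow from Propositions \ref{proppres}, \ref{propuniv} and \ref{prophom}.
\end{proof}

\subsection{Nerves under tensor products}\label{partensor}
The first half of the next proof is the familiar argument that a Hadamard product of free monoids is free, compare \cite{AM}.

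\begin{Prop}\label{proptensor}
If $X$ and $Y$ are nerves of connective $A_\infty$-categories, then so is $X\boxtimes Y$.
\end{Prop}
\begin{proof}
Write $C(X)=\TT K$ and $C(Y)=\TT K'$. Then $(X\boxtimes Y)_n=\bigoplus_{T,U}K_T\boxtimes K'_U$, and for $p,q\geq1$ the map $\mu_{p,q}$ is the projection onto the summands with $p\in T\cap U$. Cutting at $T\cap U$ identifies $C(X\boxtimes Y)$ with the tensor coalgebra on
\begin{equation}\label{eqprim}
K_n(X\boxtimes Y)=\bigoplus_{T\cap U=\emptyset}K_T\boxtimes K'_U.
\end{equation}
So $X\boxtimes Y$ is split by Lemma \ref{lemcofree}.

If $X=N\aaa$, then each $V_m(X)\cong(\Sigma\aaa)_m$ with $m\geq1$ is unital over $X$ by means of $b_2$. By Lemmas \ref{lemDK} and \ref{lemcofree}, so are $K_n$ and $X_n$. The same holds for $Y$. Hence $X_n\boxtimes Y_n$ is unital over $X\boxtimes Y$, and so is its direct summand $V_n(X\boxtimes Y)$. We conclude by Proposition \ref{propnerve}.
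\end{proof}

\begin{Thm}\label{thmmain}
The category $\Acat(\vvv)$ has a closed symmetric monoidal structure $(\boxtimes,\uHom)$, whose unit is the one-object category $I$, such that
$$N(\aaa\boxtimes\bbb)\cong N\aaa\boxtimes N\bbb\qquad\text{and}\qquad N\uHom(\aaa,\bbb)\cong\uHom(N\aaa,N\bbb).$$
The objects of $\aaa\boxtimes\bbb$ are the pairs of objects, and those of $\uHom(\aaa,\bbb)$ are the $A_\infty$-functors $\aaa\to\bbb$.
\end{Thm}
\begin{proof}
By Proposition \ref{propnerve}, $N$ is an equivalence onto a full subcategory of the closed symmetric monoidal category $\ts\vvv$. This subcategory contains $\one\cong N(I)$. It is stable under $\boxtimes$ by Proposition \ref{proptensor}, and under every $\uHom(X,-)$ by Propositions \ref{prophom} and \ref{propnerve}. The structure therefore restricts to it and can be transported along $N$.
\end{proof}

\begin{Ex}\label{exlow}
Let $\aaa$ and $\bbb$ have object sets $S$ and $S'$. By \eqref{eqprim}, we have $(\aaa\boxtimes\bbb)_0=\aaa_0\boxtimes\bbb_0$ and
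$$(\aaa\boxtimes\bbb)_1\cong(\aaa_1\boxtimes\bbb_1)\oplus\big((\aaa_0\otimes_S\aaa_0)\boxtimes\bbb_1\big)\oplus\big(\aaa_1\boxtimes(\bbb_0\otimes_{S'}\bbb_0)\big).$$
If $\aaa$ is concentrated in degree $0$, then $N\aaa$ is the nerve $(\aaa^{\otimes_Sn})_n$ of \cite{LM1}, by Proposition \ref{propuniv}. So $\boxtimes$ extends the usual tensor product of linear categories.
\end{Ex}

For the \emph{deg-projective} templicial modules studied in \cite{BLM}, we obtain the following analogue of Joyal's theorem. All we use about them is that they are levelwise projective and that $e:I_S\to X_1$ is a split monomorphism \cite[\S2.6]{BLM}.

\begin{Cor}
Let $X$ and $Y$ be deg-projective quasi-categories in $k$-modules, and let $Z$ be any templicial $k$-module. Then $X\boxtimes Y$ and $\uHom(Z,Y)$ are quasi-categories in $k$-modules.
\end{Cor}
\begin{proof}
It suffices to show that $X$ and $Y$ are nerves. Suppose that the wing maps of $X$ split in degrees $<n$. As in Lemma \ref{lemcofree}, $W_nX\cong\bigoplus_{U\neq\emptyset}K_U$. This is projective, so the surjection $X_n\to W_nX$ splits. Since $e$ splits, every quiver is unital over $X$. The same applies to $Y$.
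\end{proof}

\section{Comparison with dg-categories}\label{seccomp}

In this section we determine the homotopy types of the tensor product (\S\ref{parkunneth}) and of the internal Hom (\S\ref{parfun}). All comparisons are chain homotopy equivalences, which is why no flatness or projectivity is required. In \S\ref{parunbounded} we apply the results to unbounded dg-categories.

\subsection{The tensor product}\label{parkunneth}
We use the cubical description of the cobar construction due to Baues \cite{Bau}, see also \cite{RZ}. The reduction to products of necklaces follows the idea of Dugger and Spivak \cite{DS}.

Let $\nec$ be the full subcategory of bipointed simplicial sets spanned by the \emph{necklaces} $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$, whose constituent simplices are called \emph{beads}. A necklace other than $\Delta^0$ amounts to an integer $n\geq1$ and a subset $T\subseteq\{1,\dots,n-1\}$. For a templicial object $X$, the assignment $T\mapsto X_T$ extends to a functor on $\nec^{op}$ \cite[\S3]{LM1}.

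Let $\dim T$ be the number of vertices which are not joints. For $1\leq i\leq\dim T$, let $d_i^0$ act on $X_T$ by deleting the $i$th of these vertices, and let $d_i^1$ act by cutting at it. These operators satisfy the cubical face identities. The cobar construction of $C(X)$ is the non-unital dg-category
$$(\Omega X)_d=\bigoplus_{T\neq\Delta^0,\ \dim T=d}X_T,\qquad D=\sum_i(-1)^i(d_i^0-d_i^1),$$
with concatenation as composition. A twisting cochain from $X$ to a dg-category $\aaa$ is the same as a dg-functor $\Omega X\to\aaa$ whose restriction to the generators $X_n$ is normalised.

\begin{Lem}\label{lemcobar}
If $X$ is split, then $\Sigma^{-1}V(X)\to\Omega X$ is a homotopy equivalence on all hom-complexes.
\end{Lem}
\begin{proof}
By Lemma \ref{lemDK}, we may replace $V$ by $K$. Write $C(X)=\TT K$ and filter $\Omega X$ increasingly by $n$. The $n$th subquotient is $\bigoplus_U\bigoplus_{T\subseteq U}K_U$, and its differential adds elements of $U$ to $T$, with signs. The summand $U=\emptyset$ is $K_n$. The summand of any other $U$ is the cone of an isomorphism. So the cokernel of the degreewise split inclusion $\Sigma^{-1}K\to\Omega X$ has a degreewise split exhaustive filtration with contractible subquotients. It is then their direct sum, and hence contractible.
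\end{proof}

For a simplicial set $L$ with base points $a$ and $b$, let $P(L)=\Omega\tilde F(L)(a,b)$, formed over $\Z$. It has a basis consisting of the bipointed maps $T\to L$ with $T\neq\Delta^0$. Sending each basis element of degree $0$ to $1$ defines an augmentation $P(L)\to\Z$.

\begin{Lem}\label{lemacyclic}
For all necklaces $U$ and $U'$, the augmentation $P(U\times U')\to\Z$ is a quasi-isomorphism.
\end{Lem}
\begin{proof}
We first show that $P$ takes inner anodyne maps $L\to L'$ to quasi-isomorphisms. As $P$ preserves filtered colimits, we may assume that $L'$ is obtained by filling one horn $\Lambda^n_j$ with $0<j<n$. The new simplices are the maps $\alpha:[m]\to[n]$ whose image contains $[n]\setminus\{j\}$. Filter $P(L')$ increasingly by the number $r$ of new beads, so that $r=0$ gives $P(L)$.

On the subquotient for $r\geq1$, define $h$ as follows. In the first new bead, insert a vertex with value $j$ after the last vertex with value $<j$. Then multiply by $(-1)^c$, where the inserted vertex is the $c$th non-joint. Deleting this vertex contributes the identity to $Dh$, and cutting at it lowers $r$. Any other deletion or cut lowers $r$ before the insertion if and only if it does so afterwards, and otherwise it commutes with the insertion. These terms occur in $Dh$ and $hD$ with opposite signs. So $Dh+hD=1$, as required.

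The inclusion of the spine into a simplex, and hence into a necklace, is inner anodyne, and products of inner anodyne maps are inner anodyne \cite{Joy}. We may therefore replace $U$ and $U'$ by their spines, and then by simplices. Now $U\times U'$ is the nerve of a poset, and Lemma \ref{lemcobar} applies with $\Sigma^{-1}V(a,b)=\Z$.
\end{proof}

The Serre diagonal of the cubes defines a chain map
$$\Theta:\Omega(X\boxtimes Y)\lra\Omega X\otimes\Omega Y,\qquad x\otimes y\longmapsto\sum_{J\sqcup J'=\{1,\dots,d\}}\sgn(J,J')\,d^0_{J'}x\otimes d^1_Jy,$$
for $x\in X_T$, $y\in Y_T$ and $d=\dim T$. The target is the usual tensor product of dg-categories. The diagonal of a cube is a tensor power of that of the interval, so $\Theta$ is a dg-functor.

\begin{Prop}\label{propserre}
For all templicial objects $X$ and $Y$, the dg-functor $\Theta$ is a homotopy equivalence on all hom-complexes.
\end{Prop}
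\begin{proof}
Consider $\Theta:P(U\times U')\to P(U)\otimes P(U')$ as a map of complexes of functors from $\nec\times\nec$ to abelian groups. It preserves augmentations, so it is a quasi-isomorphism by Lemma \ref{lemacyclic}, applied also with a factor $\Delta^0$. Both complexes are non-negatively graded and consist of sums of linearised representable functors, which are projective. So the map is a homotopy equivalence. Now tensor it over $\nec\times\nec$ with $(U,U')\mapsto X_U(a,b)\otimes Y_{U'}(a',b')$. By the Yoneda lemma, the result is the map in the statement.
\end{proof}

\begin{Thm}\label{thmkunneth}
Let $\aaa$ and $\bbb$ be connective $A_\infty$-categories. There are chain homotopy equivalences
$$(\aaa\boxtimes\bbb)((a,a'),(b,b'))\simeq\aaa(a,b)\otimes\bbb(a',b').$$
If $\aaa$ and $\bbb$ are dg-categories, there is a strong equivalence $\aaa\boxtimes\bbb\to\aaa\otimes\bbb$ to their usual tensor product, natural with respect to dg-functors.
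\end{Thm}
\begin{proof}
Put $X=N\aaa$ and $Y=N\bbb$. The first statement follows from Proposition \ref{propserre} and from Lemma \ref{lemcobar} for $X$, $Y$ and $X\boxtimes Y$.

In the dg case, the universal twisting cochains give dg-functors $\omega:\Omega X\to\aaa$ and $\omega':\Omega Y\to\bbb$. They are retractions of the maps in Lemma \ref{lemcobar}, hence homotopy equivalences on hom-complexes. We claim that $(\omega\otimes\omega')\Theta$ is normalised. This is clear on $X_1\boxtimes Y_1$. Let $n\geq2$ and $x\otimes y=s_ix'\otimes s_iy'\in X_n\boxtimes Y_n$, and consider the term of $\Theta$ indexed by $J$. If both $i$ and $i+1$ lie in $J\cup\{0,n\}$, then $d^0_{J'}x$ is degenerate of dimension $\geq2$. Otherwise $d^1_Jy$ has a degenerate bead of dimension $\geq2$. In both cases $\omega\otimes\omega'$ kills the term.

By Proposition \ref{propuniv}, we obtain an $A_\infty$-functor $\aaa\boxtimes\bbb\to\aaa\otimes\bbb$. Its linear part is the restriction of $(\omega\otimes\omega')\Theta$ to $\Sigma^{-1}V(X\boxtimes Y)$, which is a composite of homotopy equivalences.
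\end{proof}

\subsection{The internal Hom}\label{parfun}
For connective $\aaa$, Lemma \ref{lemfactor} and \eqref{eqts} identify maps on $C(N\aaa)$ vanishing on degeneracies with maps on $\TT\Sigma\aaa$ vanishing on words containing $e$. Together with Proposition \ref{propuniv}, this shows that $\Fun_\infty(N\aaa,\bbb)$ is the usual $A_\infty$-category $\Fun_\infty(\aaa,\bbb)$ of strictly unital $A_\infty$-functors and normalised prenatural transformations.

\begin{Thm}\label{thmfun}
For connective $A_\infty$-categories $\aaa$ and $\bbb$, there is a strong equivalence
$$\uHom(\aaa,\bbb)\lra\Fun_\infty(\aaa,\bbb)_{\geq0}$$
which is the identity on objects and a degreewise split epimorphism on hom-complexes.
\end{Thm}
\begin{proof}
We use the notation of \S\ref{parcochains} and \S\ref{parhom}, with $X=N\aaa$ and with $\bbb$ as target. Consider the shuffle map
$$\nabla:C^+(Y)\boxtimes C^+(X)\to C^+(Y\boxtimes X),\qquad y\otimes x\mapsto\sum_{(\alpha,\sigma)}\sgn(\alpha,\sigma)\,\alpha^*y\otimes\sigma^*x,$$
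where $y\in Y_n$, $x\in X_q$, the source has the total grading, and $(\alpha,\sigma)$ runs through the lattice paths from $(0,0)$ to $(n,q)$. As for simplicial sets \cite{EM}, it is a morphism of dg-coalgebras. Indeed, cutting a path at a vertex gives a pair of paths. The inner faces at corners cancel in pairs, and the other inner faces give the inner faces of $y$ and of $x$. If $y$ or $x$ is degenerate, then so is each term.

It follows that $\vartheta(y)=\theta\nabla(y\otimes-)$ defines a normalised map $\vartheta:C(Y)\to\Sigma\Fun_\infty(X,\bbb)$. In the equation $\kappa(\theta)\nabla=0$, the tensor factors of degree $0$ in $Y$ give the maps $\hat f_i$ in the definition of $B_r$, so that it reads $\kappa(\vartheta)=0$. By Proposition \ref{propuniv}, $\vartheta$ corresponds to an $A_\infty$-functor $\uHom(\aaa,\bbb)\to\Fun_\infty(\aaa,\bbb)_{\geq0}$. It is the identity on objects, and its linear part is the restriction of $\vartheta$ to $V(Y)$.

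Fix objects $f,g$ and put $G=\Sigma\Fun_\infty(X,\bbb)(f,g)$. The shuffle formula also defines a morphism of dg-bicomodules $\bar C(L)\otimes C^+(X)\to C(L,X)$, where $\bar C(L)$ is spanned by the nondegenerate simplices. It induces a chain map
$$\nabla^*:E(L)\lra\Hom(\bar C(L),G).$$
Filter $G$ by the vanishing of the components on $X_r$ for $r<q$. Then $\nabla^*$ is a map of complete filtered complexes. By Lemma \ref{lemgr}, on the $q$th subquotients it is $\Hom(-,Q^q)$ applied to the classical shuffle map
$$\bar C(L)\otimes\bar C(\Sp^q)\lra\bar C(L\wedge\Sp^q).$$
By the Eilenberg--Zilber theorem, the latter is a split monomorphism with contractible cokernel. Now fix $M\in\vvv$. By completeness, $\vvv(M,\nabla^*)$ is surjective and its kernel $E'(L)$ is acyclic.

For $n\geq2$, the sequence $\Sp^{n-1}\xrightarrow{\delta_1}\HH^n\to\Sp^n$ induces degreewise split short exact sequences on the source and target of $\nabla^*$, and hence a short exact sequence of kernels. As these are acyclic, the sequence
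\begin{equation}\label{eqsplice}
0\lra Z_0E'(\Sp^n)\lra Z_0E'(\HH^n)\lra Z_0E'(\Sp^{n-1})\lra0
\end{equation}
is exact as well. By Proposition \ref{prophom}, the restriction of $\vartheta$ to $V_n(Y)(f,g)$ is
$$Z_0\nabla^*:Z_0E(\HH^n)\lra Z_0\Hom(\bar C(\HH^n),G),$$
whose target is $G_n$ for $n\geq2$ and $Z_1G$ for $n=1$. After applying $\vvv(M,-)$, it is surjective because $E'(\HH^n)$ is acyclic, and its kernel is $Z_0E'(\HH^n)$. The complex formed by these kernels under $d_1$ is spliced together from the sequences \eqref{eqsplice}, and $\HH^1=\Sp^1$, so it is acyclic. Since $M$ is arbitrary, the linear part is a degreewise split epimorphism with contractible kernel.
\end{proof}

\begin{Rem}\label{remtoen}
For dg-categories over a field, $\Fun_\infty(\aaa,\bbb)$ is quasi-equivalent to To\"en's derived internal Hom $\mathbb{R}\mathcal{H}om(\aaa,\bbb)$ \cite{COS} \cite{HL}. So for connective dg-categories over a field, $\aaa\boxtimes\bbb$ and $\uHom(\aaa,\bbb)$ compute $\aaa\otimes^{\mathbb{L}}\bbb$ and $\mathbb{R}\mathcal{H}om(\aaa,\bbb)_{\geq0}$.
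\end{Rem}

\subsection{Unbounded dg-categories}\label{parunbounded}
Take $\vvv=\Ch(k)$, the category of unbounded complexes. The direct sum totalisation $\Tot:\Ch(\vvv)\to\Ch(k)$ is strong monoidal and commutes with suspension. So it takes $A_\infty$-categories, $A_\infty$-functors and strong equivalences over $\vvv$ to the same over $k$. Let $\tilde R$ be its lax monoidal right adjoint. For an arbitrary dg-category $\bbb$ over $k$, put
$$R\bbb=(\tilde R\bbb)_{\geq0}\in\Acat(\Ch(k)).$$
For $M,P\in\Ch(k)$, chain maps $M\to(\tilde RP)_n$ correspond to graded maps $\Sigma^nM\to P$. Hence each $(\tilde RP)_n$ is contractible, while $Z_0\tilde RP=P$. So the hom-complexes of $\Tot R\bbb$ arise from those of $\bbb$ by successively attaching contractible complexes, and the counit $\Tot R\bbb\to\bbb$ is a strong equivalence.

\begin{Cor}\label{corunbounded}
The dg-categories over $k$ are the objects of a category enriched in $(\Acat(\Ch(k)),\boxtimes)$, with hom-objects $\uHom(R\aaa,R\bbb)$. There are strong equivalences
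$$\Tot\uHom(R\aaa,R\bbb)\lra\Fun_\infty(\Tot R\aaa,\bbb).$$
If $k$ is a field, the target is quasi-equivalent to $\mathbb{R}\mathcal{H}om(\aaa,\bbb)$.
\end{Cor}
\begin{proof}
The first statement holds because a closed monoidal category is enriched in itself. Let $\mathcal{U}$ be the cobar construction of $\TT\Sigma R\aaa$ modulo the unit relations, so that $A_\infty$-functors from $R\aaa$ to a dg-category are dg-functors from $\mathcal{U}$. Let $\mathcal{P}$ be the free $\mathcal{U}$-bimodule on the counital tensor coalgebra of $\Sigma R\aaa$ modulo words containing $e$, with its twisted differential. The hom-complexes of $\Fun_\infty(R\aaa,-)$ are the complexes of bimodule maps out of $\mathcal{P}$, and composition is induced by the comultiplication of $\mathcal{P}$.

The functor $\Tot$ commutes with the formation of $\mathcal{U}$ and $\mathcal{P}$. By adjunction, we obtain
$$\Fun_\infty(R\aaa,\tilde R\bbb)\cong\tilde R\Fun_\infty(\Tot R\aaa,\bbb).$$
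As $R\aaa$ is connective, the connective truncation of the left hand side is unchanged if $\tilde R\bbb$ is replaced by $R\bbb$. Theorem \ref{thmfun} thus gives a strong equivalence from $\uHom(R\aaa,R\bbb)$ to $R\Fun_\infty(\Tot R\aaa,\bbb)$. Apply $\Tot$ and compose with the counit. The last statement follows from Remark \ref{remtoen}.
\end{proof}

\section{$A_\infty$-categories in negative degrees}\label{secneg}

In this final section we take $\vvv=\Mod(k)$ and show that Theorem \ref{thmmain} fails as soon as degree $-1$ is admitted. In \S\ref{parfunctionals} we represent functionals on the bar construction by $A_\infty$-functors. In \S\ref{parnogo} we show that an internal Hom would force two different functionals to agree. We denote morphisms and their suspensions by the same letters.

\subsection{Functionals on the bar construction}\label{parfunctionals}
For an $A_\infty$-category $\zzz$, let $O(\zzz)$ be the module of linear functionals on $\bigoplus_{a,b}(\TT\Sigma\zzz)_0(a,b)$ which vanish on words containing an identity. It is a non-unital algebra under convolution. An $A_\infty$-functor $F$ induces an algebra morphism $F^*:x\mapsto x\hat F$.

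Let $\ccc=k\oplus kv\oplus k\,dv$ be the dg-algebra in which $v$ has degree $0$, and $v$ and $dv$ span a square-zero ideal.

\begin{Lem}\label{lemrep}
Let $\varepsilon:\zzz\to k$ be an $A_\infty$-functor. Taking the coefficient of $dv$ is a bijection from the lifts $\zzz\to\ccc$ of $\varepsilon$ to $O(\zzz)$. It is natural for $A_\infty$-functors over $k$, and $0$ corresponds to the composite $\zzz\to k\to\ccc$.
\end{Lem}
\begin{proof}
A lift has the form $\varepsilon+\phi\,v+x\,dv$. Here $\phi$ and $x$ are functionals on the words of degree $1$ and $0$ respectively, vanishing on those which contain an identity. Let $\delta$ be the Hochschild differential with coefficients in $k$, regarded as a bimodule through $\varepsilon$. Since the ideal has square zero, the functor equation reads $\phi=\pm\delta x$ and $\delta\phi=0$. The first equation determines $\phi$ and implies the second.
\end{proof}

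\subsection{The obstruction to closedness}\label{parnogo}

\begin{Thm}\label{thmnogo}
Let $k\neq0$. Let $\mathbf{A}$ be a full subcategory of the category of $\Z$-graded $A_\infty$-categories over $k$ and $A_\infty$-functors, containing all dg-categories concentrated in degrees $0$ and $-1$. Then $\mathbf{A}$ has no monoidal structure $\boxtimes$ with unit $k$ for which all functors $-\boxtimes\bbb$ have right adjoints.
\end{Thm}
\begin{proof}
We use three dg-categories. Each has a basis consisting of the identities and some arrows of degree $-1$, whose differentials and products are all zero:
\begin{itemize}
\item $\aaa$ has one object and two arrows $\xi_1,\xi_2$;
\item $\bbb$ has one object and one arrow $\zeta$;
\item $\yyy$ has objects $0,1,2,3$ and arrows $\eta_i:i-1\to i$ for $i=1,2,3$.
\end{itemize}
Each maps to $k$ by killing the arrows. An $A_\infty$-functor out of any of them is determined by its values on objects and on words in the arrows, and these words have degree $0$ in the bar construction. Define $\Phi,\Psi:\yyy\to\aaa$ by
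$$\Phi(\eta_1\eta_2)=\xi_1,\quad\Phi(\eta_3)=\xi_2,\qquad\Psi(\eta_1)=\xi_1,\quad\Psi(\eta_2\eta_3)=\xi_2,$$
and by zero on all other words in the arrows. These are $A_\infty$-functors over $k$, since all operations vanish on arrows. Let $x_i\in O(\aaa)$, $y\in O(\bbb)$ and $t_i\in O(\yyy)$ be dual to the one-letter words $\xi_i$, $\zeta$ and $\eta_i$. Then
$$\Phi^*x_1=t_1t_2,\quad\Phi^*x_2=t_3,\qquad\Psi^*x_1=t_1,\quad\Psi^*x_2=t_2t_3.$$

Suppose that $\boxtimes$ exists. For $\zzz=\aaa$ and $\zzz=\yyy$, the maps to the unit $k$ give projections from $\zzz\boxtimes\bbb$ to $\zzz$, to $\bbb$ and to $k$. We pull back functionals along these without changing notation. By Lemma \ref{lemrep}, the element
$$w=x_1\,y\,x_2\in O(\aaa\boxtimes\bbb)$$
defines an $A_\infty$-functor $\aaa\boxtimes\bbb\to\ccc$. Let $W:\aaa\to\uHom(\bbb,\ccc)$ be its adjoint.

Let $\aaa^i\subseteq\aaa$ be spanned by the identity and $\xi_i$. The restriction of $w$ to $\aaa^i\boxtimes\bbb$ is zero, since one of $x_1,x_2$ restricts to zero. Hence the restricted functor $\aaa^i\boxtimes\bbb\to\ccc$ factors through $k\boxtimes\bbb$, and the restriction of $W$ to $\aaa^i$ factors through $k$. So $W(\xi_1)=W(\xi_2)=0$. It follows that both $W\Phi$ and $W\Psi$ send $\eta_1\eta_2\eta_3$ to $W(\xi_1\xi_2)$ and every other word in the arrows to zero. Thus $W\Phi=W\Psi$. By adjunction $(\Phi\boxtimes1)^*w=(\Psi\boxtimes1)^*w$, that is,
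\begin{equation}\label{eqfalse}
t_1\,t_2\,y\,t_3=t_1\,y\,t_2\,t_3\qquad\text{in }O(\yyy\boxtimes\bbb).
\end{equation}

The object of $\bbb$ and the object $2$ of $\yyy$ give $A_\infty$-functors
$$\iota:\yyy\cong\yyy\boxtimes k\to\yyy\boxtimes\bbb\qquad\text{and}\qquad\iota':\bbb\cong k\boxtimes\bbb\to\yyy\boxtimes\bbb,$$
and $\iota'$ sends the unique object to $\iota(2)$. Each is a section of one projection, and its composite with the other projection factors through $k\boxtimes k\cong k$. So $t_1,t_2,t_3,y$ are dual to $\iota(\eta_1),\iota(\eta_2),\iota(\eta_3),\iota'(\zeta)$. On the composable word
$$\iota(\eta_1)\otimes\iota(\eta_2)\otimes\iota'(\zeta)\otimes\iota(\eta_3),$$
the left hand side of \eqref{eqfalse} takes the value $1$ and the right hand side takes the value $0$. This contradicts $k\neq0$.
\end{proof}

\begin{Rem}
For $\Phi$ and $\Psi$ to exist simultaneously, $\eta_2$ must have degree $0$ in the bar construction. This is exactly what connectivity rules out. By Theorems \ref{thmmain} and \ref{thmnogo}, for $k\neq0$ and $-\infty\leq d\leq0$, the $A_\infty$-categories concentrated in degrees $\geq d$ admit a closed monoidal structure with unit $k$ if and only if $d=0$.
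\end{Rem}

\end{document}
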